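\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PB}{\mathrm{PBMO}^-(\gamma)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf\Large Parabolic Muckenhoupt Weights and BMO with Time Lag:
Converses of Harnack's Inequality and Moser's Lemma,
and a One-Sided Div--Curl Theorem
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B35; Secondary 42B37, 42B20, 35K55.
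\endgraf \emph{Key words and phrases}. parabolic BMO space, parabolic
Muckenhoupt class, doubly nonlinear equation, div--curl lemma, commutator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad Positive solutions of
$\partial_t(|u|^{p-2}u)=\Delta_pu$ are parabolic Muckenhoupt weights with time
lag, and logarithms of positive supersolutions belong to parabolic BMO with time
lag. We prove converses of both facts for all $p\in(1,\infty)$. A weight belongs
to $A_q^+(\gamma)$, $q\in[1,\infty]$, if and only if, on each rectangle, it
satisfies the classical $A_q$ inequality after division by a fixed power of a
finite max--min of positive solutions. A function belongs to $\PB$ if and only
if, on each rectangle, it is at bounded mean distance from a fixed multiple of
the logarithm of a positive supersolution. We also identify $\PB$ as the class
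of multipliers of the energy inequality. For $p=2$ this holds at the $L^1$
endpoint: $b\in\PB$ if and only if
$\int bF\cdot\nabla u\ge-C\int(|F|^2+|\nabla u|^2)$ whenever
$\partial_tu=\dv F$. This is a time-lag counterpart of the theorems of
Coifman--Rochberg--Weiss and Coifman--Lions--Meyer--Semmes. The endpoint fails
for every $p\ne2$. As an application, we obtain weighted energy estimates for
nonlinear parabolic systems with measurable coefficients.}
\end{minipage}
\end{center}

\section{Introduction}

We fix $n\ge1$, an exponent $p\in(1,\infty)$, and a time lag $\gamma\in(0,1)$.
Functions are defined on $\R^{n+1}=\{(x,t)\}$, and $\nabla$ and $\dv$ act on
$x$. Parabolic BMO originates in Moser's proof \cite{Mo} of the parabolic
Harnack inequality, which Trudinger \cite{Tr} extended to the doubly nonlinear
equation
\begin{equation}\label{eq}
\partial_t\left(|u|^{p-2}u\right)-\dv\left(|\nabla u|^{p-2}\nabla u\right)=0.
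\end{equation}
Let $Q(x,L)$ be the half-open cube with center $x$ and edge length $L$, and let
$\cR$ be the family of \emph{parabolic rectangles}
$R=R(x,t,L):=Q(x,L)\times[t-L^p,t+L^p)$. We write $l(R):=L$,
$cR:=R(x,t,cL)$, and
\[
R^-(\gamma):=Q(x,L)\times[t-L^p,t-\gamma L^p),\qquad
R^+(\gamma):=Q(x,L)\times[t+\gamma L^p,t+L^p).
\]
Harnack's inequality \cite{Tr,KK} states that positive continuous weak solutions
of \eqref{eq} on $\R^{n+1}$ satisfy
\begin{equation}\label{harnack}
\sup_{R^-(\gamma)}u\le C(n,p,\gamma)\inf_{R^+(\gamma)}u\qquad(R\in\cR).
\end{equation}

Two classes are modeled on \eqref{harnack}. Write $f_E:=\fint_Ef$ for the mean
of $f$ over $E$, and $f_\pm:=\max\{\pm f,0\}$. The \emph{parabolic BMO space}
$\PB$ consists of the functions $b\in L^1_{\rm loc}$ for which
$\|b\|_*:=\sup_{R\in\cR}\osc(b;R)$ is finite, where
\[
\osc(b;R):=\inf_{c\in\R}\left[\fint_{R^-(\gamma)}(b-c)_+
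+\fint_{R^+(\gamma)}(b-c)_-\right].
\]
For a \emph{weight} $w$, that is, an almost everywhere positive function in
$L^1_{\rm loc}$, put
\[
[w]_q(E,E'):=\begin{cases}
w_E\,(\mathop{\rm ess\,inf}_{E'}w)^{-1}&\text{if }q=1,\\
w_E\,[(w^{1-q'})_{E'}]^{q-1}&\text{if }q\in(1,\infty),\\
w_E\exp\{-(\ln w)_{E'}\}&\text{if }q=\infty,
\end{cases}
\]
where $q':=q/(q-1)$. The \emph{parabolic Muckenhoupt class} $A_q^+(\gamma)$ is
defined by
\[
[w]_{A_q^+(\gamma)}:=\sup_{R\in\cR}[w]_q(R^-(\gamma),R^+(\gamma))<\infty.
\]
The classical $A_q$ condition, which has no time lag, concerns $[w]_q(R,R)$
instead.

The real-variable theory of these classes is well developed. Kinnunen and Saari
\cite{KS1,KS2} and Kinnunen and Myyryl\"ainen \cite{KM} proved maximal function
estimates, reverse H\"older inequalities, and factorization theorems. Kinnunen,
Myyryl\"ainen, and Yang \cite{KMY} proved John--Nirenberg inequalities. Kong,
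Yang, and Yuan \cite{KYY} answered questions from \cite{KS1} by identifying
$\PB$ with the one-sided space $\mathrm{BMO}^+(\gamma)$ and by showing that
\begin{equation}\label{kyy}
A_\infty^+(\gamma)=\bigcup_{q\in[1,\infty)}A_q^+(\gamma).
\end{equation}
They also showed that this class is the union of the parabolic reverse H\"older
classes. Characterizations by medians followed in \cite{KKYY,LV}.

The connection with \eqref{eq} motivated the whole theory, but to our knowledge
it has been established in one direction only. Positive solutions are parabolic
Muckenhoupt weights by \eqref{harnack}. Logarithms of positive supersolutions
belong to $\PB$ by the logarithmic lemma of Moser and Trudinger; see
\cite{KS2,Sa} and, for refinements, \cite{KYY2}. This suggests the following
question.

\begin{question}\label{Q1}
Can $A_q^+(\gamma)$ and $\PB$ be recovered from the equation \eqref{eq}, with no
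reference to a time lag?
\end{question}

The classical space $\mathrm{BMO}(\R^n)$ has exact descriptions that make it
useful in differential equations. Coifman, Rochberg, and Weiss \cite{CRW}
characterized it by the boundedness of commutators. Coifman, Lions, Meyer, and
Semmes \cite{CLMS} characterized it, for $n\ge2$, by the div--curl inequality
$|\int bF\cdot\nabla u|\le C\|F\|_2\|\nabla u\|_2$, where $\dv F=0$.
Commutators have been studied in the one-sided and parabolic settings as well
\cite{LR,CKYYZ}. However, a norm bound for a linear commutator is invariant
under $b\mapsto-b$, whereas $\PB$ is only a cone. No such bound can therefore
characterize $\PB$.

\begin{question}\label{Q2}
Is there a div--curl theorem, or a commutator theorem, that characterizes $\PB$?
\end{question}

We answer both questions. Let $\mathcal H$ be the smallest family of functions
that contains the positive continuous weak solutions of \eqref{eq} on $\R^{n+1}$
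and is closed under finite maxima and minima. Our first theorem says that these
functions account for the whole difference between the parabolic and the
classical Muckenhoupt conditions on a rectangle.

\begin{theorem}\label{T1}
Let $q\in[1,\infty]$ and let $w$ be a weight. Then $w\in A_q^+(\gamma)$ if and
only if, for some $\lambda\in(0,\infty)$,
\begin{equation}\label{T1eq}
\sup_{R\in\cR}\ \inf_{u\in\mathcal H}\ \left[wu^{-\lambda}\right]_q(R,R)<\infty.
\end{equation}
\end{theorem}

Next, keep the conservation law in \eqref{eq} and let the flux be arbitrary. We
call $(u,F)$ a \emph{test pair} if $u$, $|u|^{p-2}u$, and the components of
$F:\R^{n+1}\to\R^n$ belong to $C_c^\infty(\R^{n+1})$ and
\[
\partial_t\left(|u|^{p-2}u\right)=\dv F.
\]
Multiplying by $u$ gives the energy identity
\begin{equation}\label{energy}
F\cdot\nabla u=\dv(uF)-\tfrac1{p'}\,\partial_t|u|^p.
\end{equation}
In particular, $\int bF\cdot\nabla u\ge0$ if $b$ is a nondecreasing function of
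$t$. For $q\in[1,\infty)$ and $b\in L^1_{\rm loc}$, let $\cE_q(b)$ be the least
$C\in[0,\infty]$ such that
\[
\fint_Rb\,F\cdot\nabla u\ge
-C\left[\fint_R\left(|\nabla u|^p+|F|^{p'}\right)^q\right]^{1/q}
\]
for all $R\in\cR$ and all test pairs supported in $R$.

\begin{theorem}\label{T2}
Let $q\in(1,\infty)$ and $b\in L^1_{\rm loc}$. The following conditions are
equivalent.
\begin{enumerate}
\item[\rm(i)] $b\in\PB$.
\item[\rm(ii)] There are $\lambda,K\in(0,\infty)$ such that, for every
$R\in\cR$, some positive continuous weak supersolution $u$ of \eqref{eq} in the
interior of $2R$ satisfies $\fint_R|b-\lambda\ln u|\le K$.
\item[\rm(iii)] $\cE_q(b)<\infty$.
\end{enumerate}
Moreover, $\|b\|_*\sim\inf(\lambda+K)\sim\cE_q(b)$, with constants depending
only on $n$, $p$, $q$, and $\gamma$.
\end{theorem}

At the endpoint $q=1$ the rectangles disappear from the definition of $\cE_q$.
The equivalence persists there exactly in Moser's case $p=2$.

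\begin{theorem}\label{T3}
\begin{enumerate}
\item[\rm(i)] Let $p=2$ and $b\in L^1_{\rm loc}$. Then $b\in\PB$ if and only if
there is $C\in[0,\infty)$ such that
\begin{equation}\label{divcurl}
\int_{\R^{n+1}}b\,F\cdot\nabla u\ge-C\int_{\R^{n+1}}\left(|F|^2+|\nabla u|^2\right)
\end{equation}
for all $u,F\in C_c^\infty$ with $\partial_tu=\dv F$. The least such $C$ is
comparable to $\|b\|_*$, with constants depending only on $n$ and $\gamma$.
\item[\rm(ii)] If $p\ne2$, then $\cE_1(b)=\infty$ for some $b\in\PB$.
\end{enumerate}
\end{theorem}

Part (i) is also a commutator theorem. The operator
$S:=I+2\nabla(\partial_t-\Delta)^{-1}\dv$ is unitary on $L^2(\R^{n+1};\R^n)$
and maps $g:=F-\nabla u$ to $F+\nabla u$. Hence
\[
4\int bF\cdot\nabla u=\langle S^*[b,S]g,g\rangle,
\]
and $b\in\PB$ if and only if $S^*[b,S]$ is \emph{bounded from below} on these
fields $g$. Although \eqref{divcurl} mentions neither rectangles nor a time lag,
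it forces the time-lag condition.

The main obstacle in the proofs is that $\|b\|_*$ does not bound the oscillation
of $b$ on any rectangle. For example, the functions $\xi\cdot x+|\xi|^pt$,
$\xi\in\R^n$, have uniformly bounded norms. We show that, at each scale, all of
this uncontrolled oscillation can be put into a function $\beta$ satisfying
$\partial_t\beta\ge|\nabla\beta|^p$. There is a second obstacle in the necessity
of the BMO condition. By \eqref{energy}, $\int_{\{t<T\}}F\cdot\nabla u\le0$ for
all $T$, so the cone generated by the products $F\cdot\nabla u$ contains no
line. The usual iteration, which factorizes an atom up to a small error of
arbitrary sign, is thus unavailable. We argue by compactness instead, so the
constant in $\|b\|_*\lesssim\cE_q(b)$ is not explicit.

Several ideas are borrowed. On the line, the comparison of one-sided BMO
functions with monotone functions goes back, as far as we know, to
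Mart\'in-Reyes and de la Torre \cite{MT}. The function $\cA$ below is the
exponent in the pointwise form of Harnack's inequality (see \cite{Mo} for
$p=2$), and its relation to chains of rectangles appears in \cite{MOS}. We use
the Hopf--Lax formula, the lattice argument of Kakutani and Stone, and a blow-up
argument in the spirit of Simon \cite{Si}. Conjugation by exponentials comes
from \cite{CRW} and Davies \cite{Da}. The form of ellipticity in
Corollary~\ref{systems} follows Iwaniec and Sbordone \cite{IS}.

Section~\ref{S2} constructs $\beta$ (Theorem~\ref{key}) and proves
Theorem~\ref{T1}. Section~\ref{S3} passes from $\beta$ to a supersolution
(Lemma~\ref{super}), carries out the compactness argument, and proves
Theorem~\ref{T2}. Section~\ref{S4} proves a weighted bound for $S$
(Theorem~\ref{weighted}), then Theorem~\ref{T3}, and finally the application to
parabolic systems (Corollary~\ref{systems}).

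Our remaining notation is as follows. We abbreviate $R^\pm(\gamma)$ to $R^\pm$
and write points as $z=(x,t)$ and $z'=(y,s)$. The interior of $E$ is $E^\circ$.
A \emph{slab} is a set $\R^n\times I$ with $I$ an interval, and $\Sigma_R$ is
the smallest slab containing $R^\circ$. A \emph{box} is the product of a cube
and a bounded interval. We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if
$f\lesssim g\lesssim f$. Constants may depend on $n$, $p$, $q$, and $\gamma$;
other dependencies are indicated.

\section{Proof of Theorem \ref{T1}}\label{S2}

We first list the results from the parabolic theory that we use besides
\eqref{harnack} and \eqref{kyy}. Let
\[
M^\pm f(z):=\sup\left\{|f|_{P^\pm}:\ P\in\cR,\ z\in(P^\mp)^\circ\right\}.
\]
Part (i) below is the John--Nirenberg inequality \cite[Theorem 4.1]{KMY}.
Part (ii) is from \cite[Sections 2 and 6]{KM}. Part (iii) is the weak Harnack
inequality \cite{Tr,KK}. Some of these papers normalize cubes by half their edge
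length, which only amounts to a dilation in $x$.

\begin{lemma}\label{known}
\begin{enumerate}
\item[\rm(i)] There are $\delta,C>0$ with the following property. Let $\Omega$
be an open box or $\R^{n+1}$, and let $\osc(b;P)\le1$ for all parabolic
rectangles $P\subset\Omega$. Then each such $P$ has a constant $c_P$ with
\[
\fint_{P^-}e^{\delta(b-c_P)}+\fint_{P^+}e^{\delta(c_P-b)}\le C.
\]
In particular, $[e^{\delta b}]_2(P^-,P^+)\le C^2$.
\item[\rm(ii)] Let $q\in(1,\infty)$ and $[w]_{A_q^+(\gamma)}\le W$. Then $M^+$
is bounded on $L^q(w)$ and $M^-$ is bounded on $L^{q'}(w^{1-q'})$, with bounds
depending only on $n$, $p$, $q$, $\gamma$, and $W$. If $w\in A_1^+(\gamma)$,
then $M^-w\le[w]_{A_1^+(\gamma)}w$ almost everywhere.
\item[\rm(iii)] There are $\delta,C>0$ such that positive continuous weak
supersolutions of \eqref{eq} in $(2R)^\circ$ satisfy
$\fint_{R^-}u^\delta\le C\inf_{R^+}u^\delta$.
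\end{enumerate}
\end{lemma}

A function $u=e^\phi$ solves \eqref{eq} if and only if
\begin{equation}\label{logeq}
\partial_t\phi=\tfrac1{p-1}\dv\left(|\nabla\phi|^{p-2}\nabla\phi\right)+|\nabla\phi|^p.
\end{equation}
Thus $\exp(c+\xi\cdot x+|\xi|^pt)\in\mathcal H$ for all $c\in\R$ and
$\xi\in\R^n$. Define
\[
\cA(z,z'):=\sup_{\xi\in\R^n}\left\{\xi\cdot(x-y)+|\xi|^p(t-s)\right\}.
\]
This function satisfies the triangle inequality. A computation gives
\[
\cA(z,z')=\frac1{p'}\left[\frac{|x-y|^p}{p(s-t)}\right]^{\frac1{p-1}}\quad\text{if }t<s,
\]
while $\cA(z,z)=0$ and $\cA(z,z')=\infty$ in all other cases. We call a locally
bounded measurable function $\beta$ on a slab $\Sigma$ \emph{admissible} if
\[
\beta(z)\le\beta(z')+\cA(z,z')\qquad(z,z'\in\Sigma).
\]

Admissible functions can be smoothed. Take a smooth probability density $\rho$
supported in $\{|y|<1,\ 1<s<2\}$ and put
\begin{equation}\label{moll}
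\beta_\varepsilon(x,t):=\int\beta(x-\varepsilon y,t-\varepsilon^ps)\rho(y,s)\,dy\,ds.
\end{equation}
Consider a closed slab of finite height inside $\Sigma^\circ$. On it, for small
$\varepsilon$, the functions $\beta_\varepsilon$ are smooth, admissible, and
locally bounded uniformly in $\varepsilon$. They satisfy
$\beta_\varepsilon\le\beta+1$ and converge to $\beta$ almost everywhere.

The next lemma is a standard chain construction.

\begin{lemma}\label{chain}
There is $C_p>0$ such that the following holds. Let $t<s$ and let
$N\ge\max\{2,C_p\cA(z,z')\}$ be an integer. Then there are
$P_1,\dots,P_N\in\cR$, each meeting the segment $[z,z']$, with
\[
l(P_i)^p=\frac{s-t}{(1+\gamma)N},\qquad z\in(P_1^-)^\circ,\qquad z'\in(P_N^+)^\circ.
\]
The sets $E_0:=P_1^-$, $E_i:=P_i^+\cap P_{i+1}^-$ for $0<i<N$, and $E_N:=P_N^+$
satisfy $|E_i|\ge2^{-n}|E_0|$. Consequently, for $q\in(1,\infty)$ and
$1\le i\le N$,
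\begin{equation}\label{link}
[w]_q(E_{i-1},E_i)\le2^{nq}[w]_q(P_i^-,P_i^+).
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the prescribed edge length, and center $P_i^-$ at
$z+\frac{i-1}N(z'-z)$. Put $v:=(\frac{y-x}N,0)$. Then $P_{i+1}^-=P_i^++v$, and
$z'-v$ is the center of $P_N^+$. It therefore suffices to have $|v|<r/2$. This
holds if $N^{1/p'}\ge4|x-y|(s-t)^{-1/p}$, which is an inequality of the form
$N\ge C_p\cA(z,z')$.
\end{proof}

All three main theorems rest on the following result.

\begin{theorem}\label{key}
Let $q\in(1,\infty)$ and $W\ge1$. There are $\lambda,C\in[1,\infty)$, depending
only on $n$, $p$, $q$, $\gamma$, and $W$, with the following property. If
$[w]_{A_q^+(\gamma)}\le W$ and $R\in\cR$, then there is an admissible $\beta$ on
$\Sigma_R$ such that
\begin{equation}\label{keyeq}
\fint_{R'}we^{-\lambda\beta}+\fint_{R'}\left(we^{-\lambda\beta}\right)^{1-q'}\le C
\end{equation}
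for every spatial translate $R'$ of $R$. If $w\in A_1^+(\gamma)$, then also
$e^{\lambda\beta}\le C[w]_{A_1^+(\gamma)}w$ almost everywhere on $\Sigma_R$.
\end{theorem}

\begin{proof}
Let $M_R^\pm$ be defined like $M^\pm$, using only rectangles with
$l(P)\le l(R)$. Set
\[
\underline w:=\left[M_R^+\left(w^{-1/q}\right)\right]^{-q},\qquad
\overline w:=\left[M_R^-\left(w^{1/q}\right)\right]^q.
\]
Then $\underline w<\infty$ everywhere. By the Lebesgue differentiation theorem,
$\underline w\le w\le\overline w$ almost everywhere. On $R'$ the two maximal
functions only involve values on $3R'$. Lemma~\ref{known}(ii), applied to
$w^{-1/q}\one_{3R'}$ and to $w^{1/q}\one_{3R'}$, therefore gives
\begin{equation}\label{envelopes}
\int_{R'}\frac w{\underline w}+\int_{R'}\left(\frac{\overline w}w\right)^{q'-1}\le C|R'|.
\end{equation}
In particular, $\underline w>0$ and $\overline w<\infty$ almost everywhere on
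$\Sigma_R$.

Let $z,z'\in\Sigma_R$ with $t<s$. Apply Lemma~\ref{chain} with
$N:=2+\lceil C_p\cA(z,z')\rceil$, and note that $l(P_i)\le l(R)$. Let
$G_i:=\exp\{(\ln w)_{E_i}\}$. Jensen's inequality and \eqref{link} give
$G_{i-1}\le2^{nq}WG_i$. Since $z\in(P_1^-)^\circ$ and $z'\in(P_N^+)^\circ$,
Jensen's inequality also gives
\[
M_R^+\left(w^{-1/q}\right)(z)\ge2^{-n}G_1^{-1/q},\qquad
M_R^-\left(w^{1/q}\right)(z')\ge2^{-n}G_{N-1}^{1/q}.
\]
Hence, for suitable $\lambda,C_1\ge1$,
\begin{equation}\label{twopoint}
\underline w(z)\le(2^{nq}W)^N\,\overline w(z')\le C_1e^{\lambda\cA(z,z')}\,\overline w(z').
\end{equation}

Define
\[
\beta(z'):=\sup_{z\in\Sigma_R}\left\{\lambda^{-1}\ln\underline w(z)-\cA(z,z')\right\}
\qquad(z'\in\Sigma_R).
\]
This is the maximum of $\lambda^{-1}\ln\underline w$ and a lower semicontinuous
function, so it is measurable. By \eqref{twopoint},
\[
\underline w\le e^{\lambda\beta}\le C_1\overline w\quad\text{almost everywhere on }\Sigma_R.
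\]
Together with \eqref{envelopes}, this proves \eqref{keyeq}.

The triangle inequality for $\cA$ gives $\beta(z)\le\beta(z')+\cA(z,z')$ when
$t<s$. Each compact subset of $\Sigma_R$ lies strictly later than some point at
which $\beta$ is finite, and strictly earlier than another. So $\beta$ is
locally bounded, and hence admissible. The last assertion follows from
$\overline w\le M^-w$ and Lemma~\ref{known}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{T1eq}. For fixed $z\in R^-$ and $z'\in R^+$, the inequality
$u(z)\le Cu(z')$ is preserved by maxima and minima. Thus \eqref{harnack} holds
for all $u\in\mathcal H$ with the same constant. For $v:=wu^{-\lambda}$ it
follows that
\[
[w]_q(R^-,R^+)\le C^\lambda[v]_q(R^-,R^+).
\]
If $q<\infty$, then $[v]_q(R^-,R^+)\lesssim[v]_q(R,R)$. If $q=\infty$, normalize
$v_R=1$. Then $\fint_R(\ln v)_+\le1$, so
$\fint_R(\ln v)_-\le1+\ln[v]_\infty(R,R)$, and this bounds
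$[v]_\infty(R^-,R^+)$. In both cases $w\in A_q^+(\gamma)$.

Conversely, let $w\in A_q^+(\gamma)$. By \eqref{kyy} and Jensen's inequality, we
may assume $q<\infty$. Given $R$, apply Theorem~\ref{key} to $2R$, with the
exponent $2$ if $q=1$, and smooth the resulting function by \eqref{moll}. We use
dominated convergence and, if $q=1$, the bound $\beta_\varepsilon\le\beta+1$.
This gives a continuous admissible $\beta$ on a slab containing $\overline R$
such that $[we^{-\lambda\beta}]_q(R,R)\le C$. Here $\lambda$ and $C$ do not
depend on $R$. It remains to find $u\in\mathcal H$ with $|\ln u-\beta|<1$ on
$\overline R$.

Fix $z'\in\overline R$ and let
$\phi_\xi(z):=\beta(z')+\xi\cdot(x-y)+|\xi|^p(t-s)$. Admissibility says that
$\sup_\xi\phi_\xi\ge\beta$. By compactness, a maximum $m_{z'}$ of finitely many
$\phi_\xi$ satisfies $m_{z'}>\beta-1$ on $\overline R$. Also
$m_{z'}(z')=\beta(z')$, so finitely many of the sets $\{m_{z'}<\beta+1\}$ cover
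$\overline R$. Let $\ln u$ be the minimum of the corresponding functions
$m_{z'}$. Then $u$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

We begin with the logarithmic form of Theorem~\ref{key}.

\begin{lemma}\label{keyBMO}
There are $\varepsilon_0,C>0$ such that, if $\|b\|_*\le\varepsilon_0$ and
$R\in\cR$, then some admissible $\beta$ on $\Sigma_R$ satisfies
$\fint_{R'}e^{|b-\beta|}\le C$ for all spatial translates $R'$ of $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{known}(i), there is $W\ge1$ such that $[e^f]_{A_2^+(\gamma)}\le W$
whenever $\|f\|_*\le\delta$. Let $\lambda\ge1$ be given by Theorem~\ref{key} for
$q=2$ and this $W$. Put $\varepsilon_0:=\delta/\lambda$ and apply that theorem
to $w:=e^{\lambda b}$.
\end{proof}

The next lemma takes account of the second-order term in \eqref{logeq}. Let
$R_0:=R(0,0,1)$.

\begin{lemma}\label{super}
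Let $T:=2^p$ and let $\beta$ be continuous and admissible on
$\R^n\times[-T,T+1]$. Put $f:=2^{-1/(p-1)}\beta$. Then there is a positive
continuous weak supersolution $u$ of \eqref{eq} in $(2R_0)^\circ$ with
$\fint_{R_0}|f-\ln u|\le C(n,p)$.
\end{lemma}

\begin{proof}
Let $\theta:=\frac n{p(p-1)}$. For $z'=(y,s)$ with $s\in(-T,T+1]$, define
\[
c(z'):=\sup_{-T\le t<s}\left\{f\left(y,\tfrac{t+s}2\right)+\theta\ln(s-t)\right\}.
\]
Put
\[
\phi_{z'}(z):=c(z')+\cA(z,z')-\theta\ln(s-t)\quad\text{if }t<s,
\]
and $\phi_{z'}(z):=\infty$ if $t\ge s$. Then $\phi_{z'}$ is continuous with
values in $(-\infty,\infty]$. For $t<s$, the function $\cA=\cA(\cdot,z')$
satisfies
\[
\partial_t\cA=|\nabla\cA|^p,\qquad|\nabla\cA|^{p-2}\nabla\cA=\frac{x-y}{p(s-t)}.
\]
Hence $\phi_{z'}$ solves \eqref{logeq} there. Admissibility gives
$f(z)\le f(y,\frac{t+s}2)+\cA(z,z')$ for $t<s$. Therefore
$\phi:=\inf_{z'}\phi_{z'}\ge f$.

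We estimate $\phi-f$ on each vertical line. Fix $x$, and put
$g(t):=f(x,t)-f(x,-T)$. This function is continuous and nondecreasing. So there
is a partition $-T=\tau_0<\dots<\tau_m=T+1$ with $k-1\le g\le k$ on
$[\tau_{k-1},\tau_k]$. For $t\in[\tau_{k-1},\tau_k)$, the choice
$z'=(x,\tau_k)$ gives
\[
(\phi-f)(x,t)\le1+\max_{1\le i\le k}
\left\{i-k+\theta\ln\frac{2(\tau_k-\tau_{i-1})}{\tau_k-t}\right\}.
\]
It follows that
\begin{align*}
\int_{-T}^{T+1}e^{\frac{(\phi-f)(x,t)}{2\theta}}\,dt
&\lesssim\sum_{k=1}^m\sum_{i=1}^ke^{-\frac{k-i}{2\theta}}
\int_{\tau_{k-1}}^{\tau_k}\left(\frac{\tau_k-\tau_{i-1}}{\tau_k-t}\right)^{\frac12}dt\\
&\lesssim\sum_{k=1}^m\sum_{i=1}^ke^{-\frac{k-i}{2\theta}}(\tau_k-\tau_{i-1})
\le(2T+1)\sum_{j=0}^\infty(j+1)e^{-\frac j{2\theta}}.
\end{align*}
Thus $\fint_{R_0}(\phi-f)\lesssim1$.

By the Lindel\"of property, $\phi$ is the infimum of a sequence of functions
$\phi_{z'}$. We may let the first one have $s=T+1$, so that it is bounded on
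$2R_0$. By dominated convergence, the minimum $\ln u$ of sufficiently many
initial terms satisfies $\fint_{R_0}|\ln u-f|\lesssim1$.

Near each point of $(2R_0)^\circ$, the function $u$ is a minimum of finitely
many positive $C^1$ solutions. The minimum of two positive locally Lipschitz
supersolutions $u_1,u_2$ is again a supersolution. To see this, let
$\vartheta:=\min\{1,(u_1-u_2)_+/\varepsilon\}$ and test the two inequalities
with $\varphi(1-\vartheta)$ and $\varphi\vartheta$, respectively. Add them,
discard the term containing $\nabla\vartheta$ by monotonicity, and let
$\varepsilon\to0$. Hence $u$ is a supersolution.
\end{proof}

We next construct test pairs. Let $\Phi(v):=|v|^{p'-2}v$, which is the inverse
of $u\mapsto|u|^{p-2}u$, and fix $i\in\{1,\dots,n\}$. Call
$V\in C_c^\infty(\R^{n+1})$ a \emph{potential} if $\Phi(\partial_iV)$ is smooth.
Then $(u,F):=(\Phi(\partial_iV),\partial_tV\,e_i)$ is a test pair, and
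\[
F\cdot\nabla u=h[V]:=\partial_tV\,\partial_i\Phi(\partial_iV).
\]
By \eqref{energy}, $\int h[V]=0$. If $V$ is a potential and
$\widetilde V\in C_c^\infty(\{\partial_iV>0\})$ satisfies
$|\partial_i\widetilde V|<\partial_iV$ on its support, then $V+\widetilde V$ is
also a potential.

Choose $\eta\ge0$, supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$, all of whose positive powers are smooth. Let
$\chi(x):=\prod_k\eta(x_k)$, and define $X\in C_c^\infty(\R^n)$ by
$\partial_iX=\chi-\chi(\cdot-3e_i)$. Then $V_0(x,t):=\eta(t)X(x)$ is a
potential, and
\begin{equation}\label{flat}
\partial_iV_0=1\quad\text{and}\quad\partial_tV_0=0\quad\text{on }
U:=\left(-\tfrac12,\tfrac12\right)^{n+1}.
\end{equation}
For $z_0=(x_0,t_0)$ and $r>0$, the function
\[
V_{z_0,r}(x,t):=r^2V_0\left(\frac{x-x_0}r,\frac{t-t_0}{r^2}\right)
\]
is a potential too. This quadratic scaling is used for every $p$.

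\begin{lemma}\label{rigid}
Let $D$ be an open box and $b\in L^1_{\rm loc}(D)$. If $\int bF\cdot\nabla u\ge0$
for all test pairs supported in $D$, then $b$ agrees almost everywhere with a
nondecreasing function of $t$.
\end{lemma}

\begin{proof}
Mollifications of $b$ satisfy the hypothesis on smaller boxes, so we may assume
that $b$ is smooth. Let $z_0\in D$ and let $V:=V_{z_0,r}$ be supported in $D$.
The open set $O:=\{\partial_iV>0\}$ contains $z_0$, and
$\kappa:=\Phi'(\partial_iV)$ is smooth and positive on $O$. Take
$\psi\in C_c^\infty(O)$ and $\Lambda\in\R\setminus\{0\}$. Put
$\varphi:=x_i\psi$, $\omega:=\Lambda\varepsilon^{-2}$, and
\[
V^\varepsilon:=V+\varepsilon(\varphi\cos\omega t+\psi\sin\omega t).
\]
For small $\varepsilon$ this is a potential, and
\begin{align*}
\partial_tV^\varepsilon&=\partial_tV+\Lambda\varepsilon^{-1}
(\psi\cos\omega t-\varphi\sin\omega t)+O(\varepsilon),\\
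\partial_i\Phi(\partial_iV^\varepsilon)&=\partial_i\Phi(\partial_iV)
+\varepsilon\left[\partial_i(\kappa\partial_i\varphi)\cos\omega t
+\partial_i(\kappa\partial_i\psi)\sin\omega t\right]+O(\varepsilon^2).
\end{align*}
Multiply these expansions. An integration by parts in $t$ shows that the term of
order $\varepsilon^{-1}$ tends to $0$ as a distribution. Hence, in the sense of
distributions,
\[
h[V^\varepsilon]\to h[V]+\frac\Lambda2\left[\psi\,\partial_i(\kappa\partial_i\varphi)
-\varphi\,\partial_i(\kappa\partial_i\psi)\right]
=h[V]+\frac\Lambda2\,\partial_i\left(\kappa\psi^2\right).
\]
Thus $\int bh[V]\ge\frac\Lambda2\int\kappa\psi^2\partial_ib$ for all
$\Lambda\ne0$, so the last integral vanishes. Since $\psi$, $z_0$, and $i$ are
arbitrary, $\nabla b=0$. Now \eqref{energy} gives $\int|u|^p\partial_tb\ge0$ for
test pairs with arbitrarily small supports, and hence $\partial_tb\ge0$.
\end{proof}

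The following lemma turns weak convergence into strong convergence.

\begin{lemma}\label{strong}
Let $q\in[1,\infty)$ and let $D$ be an open box. Suppose that
$b_j\in C^\infty(\R^{n+1})$, that $\cE_q(b_j)\to0$, and that $(b_j)$ is bounded
in $L^m_{\rm loc}(D)$ for every $m<\infty$. Then a subsequence converges in
$L^2_{\rm loc}(D)$ to a nondecreasing function of $t$.
\end{lemma}

\begin{proof}
We pass to subsequences without relabeling. Let $b_j\rightharpoonup b$ in each
$L^m_{\rm loc}(D)$, $1<m<\infty$. By Lemma~\ref{rigid}, $b$ is a nondecreasing
function of $t$. By a diagonal argument, it suffices to prove strong convergence
on a given open box $D'\Subset D$.

Take $\zeta_0\in C_c^\infty(D)$ equal to $1$ on $D'$, and mollifications
$b^{(j)}\to b$. Put $d_j:=\zeta_0(b_j-b^{(j)})$. Let $W_j:=\Gamma*d_j$, where
$\Gamma$ is the heat kernel, so that $W_j$ is smooth and
$(\partial_t-\Delta)W_j=d_j$. For every $m\in(1,\infty)$ we have
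$d_j\rightharpoonup0$ in $L^m$. The $L^m$ estimates for the heat equation
\cite[Chapter IV]{LSU} show that $\partial_tW_j$ and $\nabla^2W_j$ are bounded
in $L^m$. Moreover, $W_j\to0$ and $\nabla W_j\to0$ locally uniformly, because
$\Gamma,\nabla\Gamma\in L^{m'}_{\rm loc}$ for large $m$. We may assume that,
weakly in $L^2(D')$ and for each $i$,
\[
b_j\partial_tW_j\rightharpoonup\mu,\qquad b_j\partial_i^2W_j\rightharpoonup\mu_i,
\qquad b_j\partial_tW_j\,\partial_i^2W_j\rightharpoonup\nu_i.
\]
Since
\[
\int_{D'}|b_j-b|^2=\int_{D'}b_jd_j+o(1)\to\int_{D'}\left(\mu-\sum_{i=1}^n\mu_i\right),
\]
it is enough to prove that $\mu=\mu_i=0$ almost everywhere.

Let $V$ be a potential supported in $D'$, and let
$\zeta\in C_c^\infty(\{\partial_iV>0\})$. For large $j$, the function
$V+\zeta W_j$ is a potential. For the corresponding test pairs,
$|\nabla u|^p+|F|^{p'}$ is bounded in $L^q$. On the support of $\zeta$,
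\[
h[V+\zeta W_j]=\Phi'(\partial_iV+o(1))\left(\partial_tV+\zeta\partial_tW_j+o(1)\right)
\left(\partial_i^2V+\zeta\partial_i^2W_j+o(1)\right),
\]
where the errors tend to $0$ uniformly. Elsewhere $h[V+\zeta W_j]=h[V]$.
Integrating against $b_j$ and using $\cE_q(b_j)\to0$, we obtain
\begin{equation}\label{limit}
\int bh[V]+\int\Phi'(\partial_iV)\left[\zeta\left(\mu\,\partial_i^2V+\mu_i\,\partial_tV\right)
+\zeta^2\nu_i\right]\ge0.
\end{equation}

Let $z_0\in D'$ be a Lebesgue point of $b$, $\mu$, $\mu_i$, and $\nu_i$ with
respect to boxes of edge $r$ and height $r^2$. Given
$\zeta\in C_c^\infty(\{\partial_iV_0>0\})$, apply \eqref{limit} to $V_{z_0,r}$
and $\zeta(\frac{x-x_0}r,\frac{t-t_0}{r^2})$. Divide by $r^{n+p'}$ and let
$r\to0$. The first term disappears because $\int h[V_0]=0$. We are left with
\[
\int\Phi'(\partial_iV_0)\left[\zeta\left(\mu(z_0)\partial_i^2V_0+\mu_i(z_0)\partial_tV_0\right)
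+\zeta^2\nu_i(z_0)\right]\ge0.
\]
Replacing $\zeta$ by $\varepsilon\zeta$, with $\varepsilon$ small and of either
sign, shows that the linear term vanishes. As $\zeta$ is arbitrary,
\[
\mu(z_0)\,\eta(t)\,\partial_i\chi(x)+\mu_i(z_0)\,\eta'(t)X(x)=0
\quad\text{whenever }\eta(t)\chi(x)>0.
\]
Taking $t=0$ gives $\mu(z_0)=0$, and then $\mu_i(z_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
All three conditions are positively homogeneous in $b$. They are also invariant
under translations and under the dilations $(x,t)\mapsto(rx,r^pt)$.

\emph{Step 1: \emph{(i)} implies \emph{(ii)}.} We may assume that
$\|b\|_*\le\varepsilon_0$ and $R=R_0$. Apply Lemma~\ref{keyBMO} to $4R_0$ and
smooth by \eqref{moll}. This gives $\beta$ as in Lemma~\ref{super} with
$\fint_{R_0}|b-\beta|\lesssim1$. Hence (ii) holds with $\lambda=2^{1/(p-1)}$ and
$K\lesssim1$.

\emph{Step 2: \emph{(ii)} implies \emph{(i)}.} Lemma~\ref{known}(iii), with the
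constant $c=\inf_{R^+}\ln u$, gives $\osc(\ln u;R)\lesssim1$. Therefore
$\osc(b;R)\lesssim\lambda+K$.

\emph{Step 3: \emph{(i)} implies \emph{(iii)}.} A smooth admissible $\beta$
satisfies $\partial_t\beta\ge|\nabla\beta|^p$. This follows by taking
$z'=z+\tau(-p|\nabla\beta(z)|^{p-2}\nabla\beta(z),1)$ in the definition and
letting $\tau\downarrow0$. By \eqref{energy} and Young's inequality,
\[
\int\beta\,F\cdot\nabla u=\int\left(\tfrac1{p'}|u|^p\partial_t\beta-uF\cdot\nabla\beta\right)
\ge\int\left(\tfrac1{p'}|u\nabla\beta|^p-|F||u\nabla\beta|\right)\ge-C\int|F|^{p'}.
\]
By \eqref{moll}, the resulting bound holds for every admissible $\beta$ on
$\Sigma_{2R}$ and every test pair supported in $R$. If
$\|b\|_*\le\varepsilon_0$, take $\beta$ from Lemma~\ref{keyBMO} for $2R$. Then
$\fint_R|b-\beta|^{q'}\lesssim1$, and H\"older's inequality gives
$\cE_q(b)\lesssim1$.

\emph{Step 4: \emph{(iii)} implies \emph{(i)}.} Mollification does not increase
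$\cE_q$, and $\osc(\cdot\,;R)$ is continuous on $L^1(R)$. It therefore suffices
to prove that
\[
\sup_{R\subset\Omega}\osc(b;R)\le C\cE_q(b)
\]
for smooth $b$ and open boxes $\Omega$, with $C$ independent of both. The left
side is finite, since $b$ is bounded on $\Omega$.

Suppose that there is no such $C$. Normalize the left side to be $1$, and
rescale a nearly extremal rectangle to $R_0$. We obtain smooth $b_j$ with
\[
\cE_q(b_j)\to0,\qquad\osc(b_j;R_0)\ge\tfrac12,
\]
for which the conclusion of Lemma~\ref{known}(i) holds on every $P\subset R_0$.
Adding constants changes none of this. We may thus assume that
\begin{equation}\label{ui}
(b_j)_+\text{ is bounded in }L^2(R_0^-)\quad\text{and}\quad
(b_j)_-\text{ is bounded in }L^2(R_0^+).
\end{equation}

Let $w_j:=e^{\delta b_j}$, and let $z,z'\in R_0^\circ$ with $t<s$. For large
$N$, the chain in Lemma~\ref{chain} lies in $R_0$. Multiply the inequalities
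\eqref{link} with exponent $2$, and use $(w_j)_E(w_j^{-1})_E\ge1$. This shows
that $[w_j]_2(E_0,E_N)$ is bounded in $j$. The set $E_0\times E_N$ is a
neighborhood of $(z,z')$. Hence, by a finite covering,
\begin{equation}\label{product}
\sup_j\int_Kw_j\int_{K'}w_j^{-1}<\infty
\end{equation}
whenever $K,K'\subset R_0^\circ$ are compact and $K$ lies strictly earlier than
$K'$.

Pass to a subsequence along which $\int_Kw_j$ and $\int_Kw_j^{-1}$ converge in
$[0,\infty]$ for every closed rational box $K\subset R_0^\circ$. Define
\begin{align*}
t_+&:=\sup\left\{\tau\in[-1,1]:(w_j)\text{ is bounded in }
L^1_{\rm loc}(R_0^\circ\cap\{t<\tau\})\right\},\\
t_-&:=\inf\left\{\tau\in[-1,1]:(w_j^{-1})\text{ is bounded in }
L^1_{\rm loc}(R_0^\circ\cap\{t>\tau\})\right\}.
\end{align*}
If $K'\subset R_0^\circ\cap\{t>t_+\}$ is compact, then $\int_Kw_j\to\infty$ for
some rational box $K$ strictly earlier than $K'$. By \eqref{product},
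$\int_{K'}w_j^{-1}\to0$. Thus $b_j\to\infty$ in measure on $R_0\cap\{t>t_+\}$.
In the same way, $b_j\to-\infty$ in measure on $R_0\cap\{t<t_-\}$. In
particular, $t_-\le t_+$.

On $D:=R_0^\circ\cap\{t_-<t<t_+\}$, the sequence $e^{\delta|b_j|}$ is bounded in
$L^1_{\rm loc}$. So Lemma~\ref{strong} applies if $D$ is nonempty. Altogether, a
subsequence of $(b_j)$ converges almost everywhere on $R_0$ to a nondecreasing
function $B(t)$ with values in $[-\infty,\infty]$.

By \eqref{ui} and uniform integrability, for each $c\in\R$,
\[
\frac12\le\fint_{R_0^-}(B-c)_++\fint_{R_0^+}(B-c)_-<\infty.
\]
Let $c$ tend to $B(0)\in[-\infty,\infty]$. Since $B$ is nondecreasing, the
middle expression tends to $0$ by dominated convergence. This contradiction
proves that $\|b\|_*\lesssim\cE_q(b)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

Until Lemma~\ref{example}, we assume $p=2$. Put $\delta_r(x,t):=(rx,r^2t)$ and
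$\psi_r:=r^{-n-2}\psi\circ\delta_{1/r}$, and let
\[
B(z,r):=\left\{(y,s):\max_k|y_k-x_k|<r,\ |s-t|<r^2\right\}.
\]
Let $T$ be the Fourier multiplier on $L^2(\R^{n+1};\R^n)$ with symbol
$-\xi\otimes\xi/(\mathrm i\tau+|\xi|^2)$, and let $S:=I+2T$. The symbol of $S$
is the identity on $\xi^\perp$, and it multiplies $\xi$ by
$(\mathrm i\tau-|\xi|^2)/(\mathrm i\tau+|\xi|^2)$. So $S$ is unitary. If
$u,\nabla u,F\in L^2$ and $\partial_tu=\dv F$, then
$(\partial_t-\Delta)u=\dv(F-\nabla u)$, and hence
\begin{equation}\label{cayley}
S(F-\nabla u)=F+\nabla u.
\end{equation}

Our first lemma says that a square function receives little contribution from
the places and scales at which the support of the function is thin.

\begin{lemma}\label{thin}
Let $\psi\in C_c^1(B(0,1))$ satisfy $\int\psi=0$ and $\|\psi\|_{C^1}\le1$. Let
$g\in L^2$ vanish outside a measurable set $E$. For $\theta>0$, let
$\mathcal O$ be the set of pairs $(z,r)$ with
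$|E\cap B(z,4r)|\le\theta|B(z,4r)|$. Then
\[
\left(\iint_{\mathcal O}|\psi_r*g(z)|^2\,\frac{dz\,dr}r\right)^{1/2}
\lesssim\min\{1,\theta\}^{1/6}\|g\|_2.
\]
\end{lemma}

\begin{proof}
We may assume $\theta\le1$. Let $\mathcal D$ be the nested grid of boxes
$\delta_{2^j}(k+[0,1)^{n+1})$, where $j\in\Z$ and $k\in\Z^{n+1}$. For
$P\in\mathcal D$ with spatial edge $\ell$, let $P^*$ be the union of $P$ and its
neighbors of the same size. For $\mathcal F\subset\mathcal D$, put
\[
a_P(g)^2:=\fint_P\int_{\ell/2}^\ell|\psi_r*g(z)|^2\,\frac{dr}r\,dz,\qquad
G_{\mathcal F}g:=\left(\sum_{P\in\mathcal F}a_P(g)^2\one_P\right)^{1/2}.
\]
The number $a_P(g)$ depends only on $g\one_{P^*}$. The function
$G_{\mathcal D}g$ is dominated by a parabolic Lusin area function. So
$G_{\mathcal D}$ is bounded on $L^{6/5}$, uniformly in $\psi$, by
Calder\'on--Zygmund theory (see \cite{CT}).

If $P\times(\ell/2,\ell]$ contains a point $(z,r)$ of $\mathcal O$, then
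$P^*\subset B(z,4r)$, and so $|E\cap P^*|\lesssim\theta|P^*|$. It therefore
suffices to estimate $\|G_{\mathcal F}g\|_2$ for a finite family $\mathcal F$ of
boxes with this last property.

Fix $P_0\in\mathcal D$. Let $\mathcal F_0$ consist of the members of
$\mathcal F$ contained in $P_0$, and let $\mathcal F_1$ consist of the maximal
members of $\mathcal F_0$. On $P_0$ we have
$(G_{\mathcal F}g)^2=c^2+(G_{\mathcal F_0}g)^2$ for a constant $c\ge0$. By
H\"older's inequality,
\begin{align*}
\int_{P_0}|G_{\mathcal F}g-c|
&\le\sum_{P\in\mathcal F_1}\int_PG_{\mathcal D}(g\one_{P^*})
\lesssim\sum_{P\in\mathcal F_1}|P|\left(\fint_{P^*}|g|^{6/5}\right)^{5/6}\\
&\lesssim\theta^{1/6}\sum_{P\in\mathcal F_1}|P|\left(\fint_{P^*}|g|^{3/2}\right)^{2/3}
\lesssim\theta^{1/6}\int_{P_0}\left[M\left(|g|^{3/2}\right)\right]^{2/3}.
\end{align*}
Here $M$ is the Hardy--Littlewood maximal operator over the sets $B(z,r)$. Thus
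the dyadic sharp function of $G_{\mathcal F}g$ is at most
$C\theta^{1/6}M([M(|g|^{3/2})]^{2/3})$. The dyadic Fefferman--Stein inequality
\cite{FS} and the maximal theorem now give
$\|G_{\mathcal F}g\|_2\lesssim\theta^{1/6}\|g\|_2$.
\end{proof}

In the next theorem it is essential that the bound tends to $1$ as
$\|b\|_*\to0$.

\begin{theorem}\label{weighted}
Let $p=2$. There are $\varepsilon_1,C>0$, depending only on $n$ and $\gamma$,
such that every bounded $b$ with $\|b\|_*\le\varepsilon_1$ satisfies
\[
\left\|e^{-b}Sg\right\|_2\le e^{C\|b\|_*}\left\|e^{-b}g\right\|_2\qquad(g\in L^2).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a factorization of $T$.} Choose $0\le\rho\in C_c^\infty((16,18))$
with $\int(\rho*\rho)(t)\frac{dt}{2t}=1$. Let
$\Psi(x,t):=\rho(t)\nabla\Gamma(x,t)$ and $\check\Psi(z):=\Psi(-z)$. With
$\zeta:=\mathrm i\tau+|\xi|^2$, we have
$\widehat{\Psi_r}=\mathrm ir\xi\int\rho(t)e^{-r^2\zeta t}\,dt$. Hence, for
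$\xi\ne0$,
\[
\int_0^\infty\widehat{\Psi_r}\otimes\widehat{\Psi_r}\,\frac{dr}r
=-\xi\otimes\xi\int(\rho*\rho)(t)\int_0^\infty re^{-r^2\zeta t}\,dr\,dt
=-\frac{\xi\otimes\xi}\zeta.
\]
Writing $\Psi_r*g:=\sum_i(\Psi_i)_r*g_i$, we obtain
\begin{equation}\label{factor}
\langle Tg,h\rangle=\int_0^\infty\!\!\int(\Psi_r*g)(\check\Psi_r*h)\,\frac{dz\,dr}r.
\end{equation}
Take a smooth partition of unity $\sum_{k\in\Z^n}\varphi(x-k)=1$, with $\varphi$
supported in $(-1,1)^n$. Then $\Psi=\sum_k\Psi^k$, where
$\Psi^k:=\rho\nabla(\varphi(\cdot-k)\Gamma)$. Each $\Psi^k$ has mean zero and is
supported in $B(z_k,1)$, where $z_k:=(k,17)$. Also
$\|\Psi^k\|_{C^1}\lesssim e^{-c_0|k|^2}$ for some $c_0>0$. In particular,
Lemma~\ref{thin} with $\theta=1$ shows that \eqref{factor} converges absolutely.

\emph{Step 2: decay between level sets.} Let $\|b\|_*\le\varepsilon_0$. For
$c\in\R$ and $N\ge0$, put $E:=\{b\ge c+N\}$ and $E':=\{b\le c\}$. We claim that,
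for some $\alpha=\alpha(n,\gamma)>0$,
\begin{equation}\label{offdiag}
\|\one_{E'}T\one_E\|_{L^2\to L^2}\lesssim e^{-2\alpha N}.
\end{equation}
Let $g$ vanish outside $E$ and let $h$ vanish outside $E'$. Fix $k,k'\in\Z^n$
and put $d:=|k|^2+|k'|^2$. For each $(z,r)$, consider
\[
B^-:=B(z-\delta_rz_k,4r),\qquad B^+:=B(z+\delta_rz_{k'},4r).
\]
Both sets lie in spatial translates of $R(x,t,8r)$. The set $B^+$ is later than
$B^-$ by at least $2r^2$, so $\cA\le C_1(1+d)$ on $B^-\times B^+$. With $\beta$
from Lemma~\ref{keyBMO}, Chebyshev's inequality gives
\begin{align*}
\frac{|E\cap B^-|}{|B^-|}\cdot\frac{|E'\cap B^+|}{|B^+|}
&\le e^{-N}\fint_{B^-}e^b\fint_{B^+}e^{-b}\\
&\lesssim\exp\left(-N+\sup_{B^-}\beta-\inf_{B^+}\beta\right)\lesssim e^{-N+C_1d}.
\end{align*}
So, for every $(z,r)$, one of the two densities is at most
$\theta:=Ce^{(-N+C_1d)/2}$.

Split the set of pairs $(z,r)$ accordingly and apply the Cauchy--Schwarz
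inequality on each part. After the changes of variables $z\mapsto z-\delta_rz_k$
and $z\mapsto z+\delta_rz_{k'}$, Lemma~\ref{thin} applies to one factor with
this $\theta$ and to the other with $\theta=1$. Therefore
\[
\int_0^\infty\!\!\int\left|\Psi^k_r*g\right|\left|\check\Psi^{k'}_r*h\right|\frac{dz\,dr}r
\lesssim e^{-c_0d}\min\{1,\theta\}^{1/6}\|g\|_2\|h\|_2.
\]
Choose $\alpha\le\frac1{24}$ with $2\alpha C_1<c_0$. Then
$\min\{1,\theta\}^{1/6}\le\theta^{4\alpha}\lesssim e^{-2\alpha N+2\alpha C_1d}$.
Summing over $k$ and $k'$ in \eqref{factor} proves \eqref{offdiag}.

\emph{Step 3: summation and interpolation.} Assume also that $b$ is bounded, and
let $E_j:=\{j\le b<j+1\}$. Using \eqref{offdiag} for $j>i$, and $\|T\|\le1$ for
$j\le i$, we get
\[
\left\|\one_{E_i}e^{-\alpha b}Te^{\alpha b}\one_{E_j}\right\|_{L^2\to L^2}
\lesssim e^{-\alpha|i-j|}.
\]
Young's inequality on $\ell^2(\Z)$ gives $\|e^{-\alpha b}Se^{\alpha b}\|\le C_2$,
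where $C_2=C_2(n,\gamma)>1$. On complex $L^2$, the operators
$e^{-\zeta\alpha b}Se^{\zeta\alpha b}$ depend holomorphically on $\zeta$ and are
uniformly bounded for $0\le\operatorname{Re}\zeta\le1$. They are unitary for
$\operatorname{Re}\zeta=0$ and have norm at most $C_2$ for
$\operatorname{Re}\zeta=1$. By the three lines theorem,
\[
\left\|e^{-\vartheta\alpha b}Se^{\vartheta\alpha b}\right\|\le C_2^\vartheta
\qquad(0\le\vartheta\le1).
\]
The theorem follows by homogeneity, with $\varepsilon_1:=\alpha\varepsilon_0$.
\end{proof}

For $p\ne2$, small perturbations of a nonzero constant still obey the scaling
$t\sim|x|^2$, which differs from that of $\cR$. The next lemma exploits this.
Let $\|b\|_{\rm BMO}:=\sup_{R\in\cR}\fint_R|b-b_R|$, and note that
$\|b\|_*\lesssim\|b\|_{\rm BMO}$.

\begin{lemma}\label{example}
Let $p\ne2$. There are $c,C>0$ such that, for every integer $m\ge2$, some
function $b$ and some test pair $(u,F)$ satisfy
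\[
\|b\|_{\rm BMO}\le C,\qquad\int\left(|\nabla u|^p+|F|^{p'}\right)\le C,\qquad
\int bF\cdot\nabla u\le C-c\ln m.
\]
\end{lemma}

\begin{proof}
We use potentials with $i=1$. Take nonzero $\psi\in C_c^\infty((0,1)^n)$ and
$\rho\in C_c^\infty((0,1))$. Put $V_*:=\psi(x)[x_1\rho(t)+\rho'(t)]$ and
$H:=\partial_tV_*\,\partial_1^2V_*$. Neither of the functions
\[
H_1(t):=\int H\,dx=-\frac12\frac d{dt}\int(\partial_1V_*)^2\,dx,\qquad
H_2(x):=\int H\,dt=-\partial_1\left(\psi^2\right)\int(\rho')^2\,dt
\]
vanishes identically. Extend $V_*$, $H$, $H_1$, and $H_2$ periodically.

Let $\Lambda:=m^{1/p}$ and $\tau:=\Lambda^{2-p}r^2$, where $r$ will be small in
terms of $m$. Tile $\R^{n+1}$ by the cells $r(k+[0,1)^n)\times\tau[j,j+1)$, with
$(k,j)\in\Z^{n+1}$. Among the cells contained in the cube $U$ of \eqref{flat},
select those with $k_1\in m\Z$ if $p>2$, and those with $j\in m\Z$ if $p<2$.
Their total measure tends to $1/m$ as $r\to0$.

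Let $\widetilde V:=\Lambda r^2V_*(x/r,t/\tau)$ on the selected cells and
$\widetilde V:=0$ elsewhere. As $r\to0$, $\partial_1\widetilde V\to0$ uniformly.
So $V_0+\widetilde V$ is a potential for small $r$; let $(u,F)$ be its test
pair. By \eqref{flat}, on the selected cells,
\[
|\nabla u|\lesssim\Lambda,\qquad|F|\lesssim\Lambda^{p-1},\qquad
F\cdot\nabla u=m\left[(p'-1)H(x/r,t/\tau)+o(1)\right].
\]
Elsewhere the pair coincides with that of $V_0$. This proves the second
inequality of the lemma.

For $y\in\R$, let $\ell(y):=\ln(m/\max\{1,\operatorname{dist}(y,m\Z)\})$. This
function is nonnegative and $m$-periodic, and it equals $\ln m$ on $[0,1]$. Its
$\mathrm{BMO}(\R)$ norm and its mean over a period are bounded independently of
$m$. Define
\[
b:=-\ell(x_1/r)H_1(t/\tau)\ \text{ if }p>2,\qquad
b:=-\ell(t/\tau)H_2(x/r)\ \text{ if }p<2.
\]
Let $R\in\cR$ and $L:=l(R)$. Suppose first that $p>2$. If $L\ge mr$, then
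$\fint_R|b|\lesssim1$. If $L<mr$, then $L^p/\tau=O(r^{p-2})$, so $H_1(t/\tau)$
oscillates by $o(1)$ on $R$. In that case
$\fint_R|b-b_R|\lesssim1+o(1)\ln m$.

Suppose next that $p<2$. If $L^p\ge m\tau$, then $\fint_R|b|\lesssim1$. If
$L^p<m\tau$, then $L/r=O(r^{2/p-1})$, so $H_2(x/r)$ oscillates by $o(1)$ on $R$,
and we conclude as before. In both cases $\|b\|_{\rm BMO}\lesssim1$ for small
$r$.

Finally, the integral of $bF\cdot\nabla u$ over the selected cells tends to
$-(p'-1)\ln m$ times the mean of $H_1^2$ or of $H_2^2$, respectively. The
remaining part is at most $\int|b||h[V_0]|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By Theorem~\ref{T2} and H\"older's inequality,
$\|b\|_*\lesssim\cE_2(b)\le\cE_1(b)$.

Conversely, let $b\in\PB$. The truncations $b_m:=\max\{-m,\min\{b,m\}\}$ satisfy
$\|b_m\|_*\le\|b\|_*$ and converge to $b$ in $L^1_{\rm loc}$. So we may assume
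that $b$ is bounded. For a test pair and small $\vartheta\ge0$,
Theorem~\ref{weighted} and \eqref{cayley} give
\[
\int e^{-2\vartheta b}|F+\nabla u|^2\le
e^{2C\vartheta\|b\|_*}\int e^{-2\vartheta b}|F-\nabla u|^2.
\]
At $\vartheta=0$ both sides equal $\int(|F|^2+|\nabla u|^2)$. Comparing the
right derivatives there, we find
\[
-8\int bF\cdot\nabla u\le2C\|b\|_*\int\left(|F|^2+|\nabla u|^2\right).
\]
Hence $\cE_1(b)\lesssim\|b\|_*$.

(ii) The functions with $\|b\|_{\rm BMO}<\infty$ lie in $\PB$ and form a Banach
space modulo constants. Each test pair defines a bounded linear functional
$b\mapsto\int bF\cdot\nabla u$ on this space. If $\cE_1$ were finite on the
whole space, the Banach--Steinhaus theorem would give
$\cE_1(b)\lesssim\|b\|_{\rm BMO}$. This contradicts Lemma~\ref{example}.
\end{proof}

Theorem~\ref{weighted} also applies to systems whose coefficients have no
regularity. Condition \eqref{beltrami} below holds for some $k<1$ whenever
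$\mathbf a\cdot\xi\ge\nu|\xi|^2$ and $|\mathbf a|\le\Lambda|\xi|$ with
$0<\nu\le\Lambda<\infty$.

\begin{corollary}\label{systems}
Let $p=2$ and $k\in[0,1)$. There are $\varepsilon,C>0$, depending only on $n$,
$\gamma$, and $k$, with the following property. Let $f\in L^2$, and let
$u\in L^2(\R;W^{1,2}(\R^n;\R^N))$ be a weak solution of
\[
\partial_tu-\dv\mathbf a(x,t,u,\nabla u)=\dv f,
\]
where $\mathbf a$ is a Carath\'eodory function satisfying
\begin{equation}\label{beltrami}
|\mathbf a(x,t,u,\xi)-\xi|\le k\,|\mathbf a(x,t,u,\xi)+\xi|.
\end{equation}
Then $\|e^{-b}\nabla u\|_2\le C\|e^{-b}f\|_2$ for every $b$ with
$\|b\|_*\le\varepsilon$.
\end{corollary}

\begin{proof}
Choose $\varepsilon\le\varepsilon_1$ so small that the constant
$K:=e^{C\varepsilon}$ from Theorem~\ref{weighted} satisfies $kK<1$. Suppose
first that $b$ is bounded, and write $\|g\|:=\|e^{-b}g\|_2$. Apply
\eqref{cayley} and Theorem~\ref{weighted} to each component, with
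$F:=\mathbf a+f$. This gives
\[
\|\mathbf a+\nabla u\|\le K\|\mathbf a-\nabla u\|+(K+1)\|f\|
\le kK\|\mathbf a+\nabla u\|+(K+1)\|f\|.
\]
All terms are finite, and $|\nabla u|\le|\mathbf a+\nabla u|$ by
\eqref{beltrami}. The estimate follows by absorption. For general $b$, apply it
to the truncations $b_m$. Then use Fatou's lemma on the left and the bound
$e^{-b_m}\le1+e^{-b}$ on the right.
\end{proof}

Small multiples of $\xi\cdot x+|\xi|^2t$ are allowed here, uniformly in $\xi$.
They give exponentially weighted estimates of the kind used by Davies \cite{Da}.
Small multiples of functions with $\|b\|_{\rm BMO}\le1$ are allowed as well.
They give weighted counterparts of the higher integrability estimates of
Giaquinta and Struwe \cite{GS}. Corollary~\ref{systems} contains both families
in one inequality.

\begin{thebibliography}{99}
\small

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, Parabolic maximal functions
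associated with a distribution, Adv. Math. 16 (1975), 1--64.

\bibitem{CKYYZ} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
extrapolation and its applications to characterizing parabolic BMO spaces via
parabolic fractional commutators, arXiv:2503.19393.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated
compactness and Hardy spaces, J. Math. Pures Appl. (9) 72 (1993), 247--286.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for
Hardy spaces in several variables, Ann. of Math. (2) 103 (1976), 611--635.

\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat
kernels, Amer. J. Math. 109 (1987), 319--333.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.

\bibitem{GS} M. Giaquinta and M. Struwe, On the partial regularity of weak
solutions of nonlinear parabolic systems, Math. Z. 179 (1982), 437--451.

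\bibitem{IS} T. Iwaniec and C. Sbordone, Quasiharmonic fields, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 18 (2001), 519--572.

\bibitem{KKYY} J. Kinnunen, W. Kong, D. Yang and W. Yuan, New median
characterization of parabolic BMO with time lag and its application to
characterizing parabolic Muckenhoupt distance functions via parabolic median
porosity, arXiv:2612.34954.

\bibitem{KK} J. Kinnunen and T. Kuusi, Local behaviour of solutions to doubly
nonlinear parabolic equations, Math. Ann. 337 (2007), 705--728.

\bibitem{KM} J. Kinnunen and K. Myyryl\"ainen, Characterizations of parabolic
Muckenhoupt classes, Adv. Math. 444 (2024); arXiv:2306.07600.

\bibitem{KMY} J. Kinnunen, K. Myyryl\"ainen and D. Yang, John--Nirenberg
inequalities for parabolic BMO, Math. Ann. 387 (2023), 1125--1162.

\bibitem{KS1} J. Kinnunen and O. Saari, On weights satisfying parabolic
Muckenhoupt conditions, Nonlinear Anal. 131 (2016), 289--299.

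\bibitem{KS2} J. Kinnunen and O. Saari, Parabolic weighted norm inequalities and
partial differential equations, Anal. PDE 9 (2016), 1711--1736.

\bibitem{KYY} W. Kong, D. Yang and W. Yuan, Parabolic BMO spaces, Muckenhoupt
weights, and reverse H\"older classes with time lag: equivalence and
characterizations, arXiv:2608.13307.

\bibitem{KYY2} W. Kong, D. Yang and W. Yuan, One-sided and parabolic BLO spaces
with time lag and their applications to Muckenhoupt $A_1$ weights and doubly
nonlinear parabolic equations, arXiv:2602.09741.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear
and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., Providence, RI,
1968.

\bibitem{LV} H. Lahdelma and A. V. V\"ah\"akangas, Parabolic reverse median
inequalities, Muckenhoupt classes and BMO, arXiv:2612.31194.

\bibitem{LR} M. Lorente and M. S. Riveros, Weighted inequalities for commutators
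of one-sided singular integrals, Comment. Math. Univ. Carolin. 43 (2002),
83--101.

\bibitem{MT} F. J. Mart\'in-Reyes and A. de la Torre, One-sided BMO spaces,
J. London Math. Soc. (2) 49 (1994), 529--542.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential
equations, Comm. Pure Appl. Math. 17 (1964), 101--134; correction, ibid. 20
(1967), 231--236.

\bibitem{MOS} K. Myyryl\"ainen, T. Oikari and O. Saari, Domains with globally
exponentially integrable parabolic forward-in-time BMO, arXiv:2509.24486.

\bibitem{Sa} O. Saari, Parabolic BMO and global integrability of supersolutions
to doubly nonlinear parabolic equations, Rev. Mat. Iberoam. 32 (2016),
1001--1018.

\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial
Differential Equations 5 (1997), 391--407.

\bibitem{Tr} N. S. Trudinger, Pointwise estimates and quasilinear parabolic
equations, Comm. Pure Appl. Math. 21 (1968), 205--226.

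\end{thebibliography}

\end{document}
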